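\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label={(\textit{\roman*})}, leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

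\begin{document}

\title{A Short Proof of Continuous Differentiability of the Value Function\\ for Optimal Stopping in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Bolli and Ferrari on finite-horizon optimal stopping of semilinear stochastic evolution equations. For an admissible obstacle, the value function is the unique exact mild solution of the variational inequality, and under a smoothing hypothesis on the transition semigroup it is of class $\cC^{1,\beta}_{\mathrm{loc}}$ in space. The proof has two steps. First, optional stopping shows that running the semigroup for a time $\delta$ changes the value function by $O(\delta)$. Second, a dyadic telescoping series turns this bound into differentiability. No comparison principle, auxiliary control problem or compactness argument is needed. The same series shows that the penalized gradients converge strongly, with a rate.
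\end{abstract}

\noindent\textbf{Keywords}: Optimal stopping, Hilbert spaces, smooth fit, penalization, dyadic decomposition.

\smallskip\noindent
\textbf{AMS classification}: 60G40, 49J40, 60H15, 35R15.

\section{Introduction}
The smooth-fit principle says that the value function of a stopping problem is differentiable across the boundary of the stopping region. In finite dimensions it can be deduced from Sobolev estimates for the obstacle problem, but these estimates are not available when the state is the solution of a stochastic partial differential equation. Bolli and Ferrari \cite{BF} recently showed that the smoothing of the transition semigroup can take their place.

We give a simpler, self-contained proof of their result. It covers the same dynamics, obstacles and H\"older exponents. It also dispenses with their Lipschitz assumption on the data, and it replaces weak convergence of a subsequence of penalized gradients by convergence in H\"older norm.

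\paragraph{Our Framework.}
Let $H$ and $\Xi$ be real separable Hilbert spaces. Let $W$ be a cylindrical Wiener process on $\Xi$ with respect to a filtration $(\mathcal F_s)$ satisfying the usual conditions. The state $X=X^{t,x}$ is the mild solution in $H$ of
\begin{equation}\label{eq:state}
\mathrm dX_s=[AX_s+b(s,X_s)]\dd s+\sigma(s,X_s)\dd W_s,\quad s\in(t,T],\qquad X_t=x,
\end{equation}
and $P_{t,s}\varphi(x):=\E[\varphi(X^{t,x}_s)]$ is its transition semigroup. Writing $\cT_{t,T}$ for the set of stopping times with values in $[t,T]$, we define the cost and the value function by
\begin{equation}\label{eq:value}
J(t,x;\tau):=\E\Big[\int_t^\tau f(s,X_s)\dd s+\Phi(\tau,X_\tau)\ind_{\{\tau<T\}}+\Psi(X_T)\ind_{\{\tau=T\}}\Big],
\qquad v(t,x):=\inf_{\tau\in\cT_{t,T}}J(t,x;\tau).
\end{equation}
If $\mathcal L$ is the formal generator of $X$, the associated variational inequality is
\begin{equation}\label{eq:vi}
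\max\{-\partial_tv-\mathcal Lv-f,\ v-\Phi\}=0,\qquad v(T,\cdot)=\Psi .
\end{equation}

\paragraph{Literature Overview.}
Stopping problems in Hilbert spaces have been treated by viscosity solutions in \cite{GS}, by finite-dimensional approximation in \cite{CD}, and by reflected backward equations in \cite{FMT}. The last paper characterizes the value function by an extremal property of the kind used below. A smooth-fit theorem for a stationary problem is proved in \cite{FFRR} under semiconcavity assumptions. For the theorem considered here, the only proof we know is that of \cite{BF}. Following \cite{BL}, it constructs a monotone limit of penalized solutions, proves that this limit is continuous, identifies it with $v$, and finally extracts a weak limit of the penalized gradients.

Both of our tools are classical in other settings. The probabilistic penalty method is due to Robin \cite{Ro} and to Stettner and Zabczyk \cite{SZ}. In particular, Proposition \ref{prop:two-sided} is a weighted version of an argument given by Palczewski and Stettner \cite[Sections 2 and 4]{PS} for bounded data on locally compact spaces. Dyadic telescoping is Bernstein's device for proving inverse theorems in approximation theory; see \cite[Chapter 7]{DL}, and \cite{BB} for approximation by semigroups. Related interpolation arguments give Schauder estimates for linear equations in infinite dimensions \cite{CL,LR}. Our contribution is to show that these two tools together give the whole theorem. The setting, the definitions and the elementary Lemma \ref{lem:holder} follow \cite{BF}.

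\paragraph{Our Methods and Results.}
Let $u_\eps$ be the mild solution of
\[
\partial_tu_\eps+\mathcal Lu_\eps+f-\Pi_\eps=0,\qquad u_\eps(T,\cdot)=\Psi,\qquad\text{where }\Pi_\eps:=\eps^{-1}(u_\eps-\Phi)^+ .
\]
The obstacle is called admissible when $\Pi_\eps$ is bounded in a weighted supremum norm, uniformly in $\eps$. We compare $u_\eps$ with $v$ from the start, so that no limit has to be constructed. One optional stopping identity gives $0\le u_\eps-v\le O(\eps)$. Hence $v$ is continuous and
\begin{equation}\label{eq:intro}
v(t)-P_{t,t+\delta}\,v(t+\delta)=O(\delta)
\end{equation}
(Corollary \ref{cor:defect}). The variational inequality and the optimal stopping time then take a few lines (Theorem \ref{thm:verification}).

For the regularity we use nothing about $v$ beyond its growth, its continuity and \eqref{eq:intro}. With $t_k:=t+2^{-k}(T-t)$,
\[
v(t)=P_{t,T}\Psi+\sum_{k\ge1}P_{t,t_k}\big[v(t_k)-P_{t_k,t_{k-1}}v(t_{k-1})\big].
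\]
The $k$-th bracket has size $O(2^{-k})$. The operator $P_{t,t_k}$ maps it into $\cC^{1,\beta}$ at the cost of a factor $O(2^{k\gamma(1+\beta)})$, where $\gamma$ is the smoothing exponent. The series therefore converges in $\cC^{1,\beta}$ on balls whenever $\gamma(1+\beta)<1$ (Theorem \ref{thm:main}).

These three statements contain \cite[Theorems 4.14, 4.16 and 5.7]{BF}. The first step replaces the shifted equation, the control representation, the equi-Lipschitz estimate, the lower barrier, the monotonicity in $\eps$, and the semicontinuity and localization arguments of that paper. The second replaces differentiation under the integral sign, diagonal extraction of weak limits, and the identification of the limit as a derivative.

The proof is complete at the end of Section \ref{sec:regularity}. Sections \ref{sec:obstacles} and \ref{sec:heat} are complements, showing that the method also applies to some obstacles that are not admissible.

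\section{Abstract Framework}
In this section we fix the function spaces and recall the standard facts about the state equation.

\subsection{Weighted Spaces}
We write $|\cdot|$ for the norm of $H$, $B_R$ for the open ball of radius $R$ about the origin, and $z(t)$ for $z(t,\cdot)$.

\begin{definition}[Functions of Polynomial Growth]
Fix $m\ge1$ and let $w(x):=1+|x|^m$. For $D=H$ or $D=[0,T]\times H$, let $\cB_m(D)$ be the space of real Borel functions $z$ on $D$ with $\|z\|_m:=\sup_D|z|/w<\infty$, and let $\cC_m(D)$ be the subspace of continuous functions.
\end{definition}

Division by $w$ identifies $\cC_m(D)$ with the space of bounded continuous functions, so it is a Banach space.

\subsection{Stochastic Dynamics}
The coefficients of \eqref{eq:state} satisfy the usual conditions.

\begin{assumption}[Coefficients]\label{ass:coefficients}
The operator $A$ generates a $C_0$-semigroup on $H$. The maps $b\colon[0,T]\times H\to H$ and $\sigma\colon[0,T]\times H\to\mathcal L_2(\Xi,H)$ are Borel, and they are Lipschitz and of linear growth in $x$, uniformly in time. Here $\mathcal L_2$ denotes the Hilbert--Schmidt operators.
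\end{assumption}

\begin{lemma}[Standard Properties of the Flow]\label{lem:flow}
Let Assumption \ref{ass:coefficients} hold. Then \eqref{eq:state} has a unique mild solution with continuous paths, and the following hold.
\begin{enumerate}
\item \emph{Moments.} For each $p\ge1$ there is $C_p$ such that, for all $t,x,y$,
\[
\E\sup_{s\in[t,T]}|X_s^{t,x}|^p\le C_p(1+|x|^p),\qquad \E\sup_{s\in[t,T]}|X_s^{t,x}-X_s^{t,y}|^p\le C_p|x-y|^p.
\]
\item \emph{Markov Property.} For $\varphi\in\cB_m(H)$ and $t\le s\le r$, we have $P_{s,r}\varphi\in\cB_m(H)$ and $\E[\varphi(X_r^{t,x})\mid\mathcal F_s]=P_{s,r}\varphi(X_s^{t,x})$. In particular $P_{t,s}P_{s,r}=P_{t,r}$.
\item \emph{Feller Property.} For $\varphi\in\cC_m(H)$, the map $(t,x)\mapsto P_{t,s}\varphi(x)$ is continuous on $[0,s]\times H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For well-posedness, (\textit{i}) and (\textit{ii}), see \cite[Chapters 7 and 9]{DZ} or \cite[Chapter 1]{FGS}. If $\varphi$ is bounded and Lipschitz and $t\le t'\le s$, these facts and the mild form of \eqref{eq:state} give
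\[
|P_{t,s}\varphi(x)-P_{t',s}\varphi(x')|\le C\,\E|X^{t,x}_{t'}-x'|\le C'\big(|e^{(t'-t)A}x-x'|+(1+|x|)\sqrt{t'-t}\big).
\]
So the law of $X_s^{t,x}$ is weakly continuous in $(t,x)$. By (\textit{i}) with $p=2m$, the variables $w(X^{t,x}_s)$ are uniformly integrable for bounded $x$, and (\textit{iii}) follows.
\end{proof}

By (\textit{i}) we can fix $\kappa\ge1$ such that
\begin{equation}\label{eq:kappa}
\E\sup_{s\in[t,T]}w(X_s^{t,x})\le\kappa\,w(x),\qquad\text{and hence}\qquad\|P_{t,s}\varphi\|_m\le\kappa\|\varphi\|_m .
\end{equation}
Whenever we use dominated convergence along paths, the dominating variable is a multiple of $\sup_sw(X_s)$.

\section{The Stopping Problem and its Penalization}
In this section we state the hypotheses on the data and prove the one property of the penalized solutions that we need.

\subsection{Problem Formulation}
Under the following assumption, \eqref{eq:kappa} shows that $J$ and $v$ in \eqref{eq:value} are finite.

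\begin{assumption}[Problem Data]\label{ass:data}
We have $f,\Phi\in\cC_m([0,T]\times H)$, $\Psi\in\cC_m(H)$ and $\Psi\le\Phi(T)$.
\end{assumption}

\begin{remark}[Lipschitz Data]
In \cite{BF} the spatial increments of $f,\Phi,\Psi$ are also assumed to be at most $L\rho(x,y)$, where $\rho(x,y):=(1+|x|^{m-1}+|y|^{m-1})|x-y|$. In that case the Cauchy--Schwarz inequality and Lemma \ref{lem:flow}(\textit{i}) give the local Lipschitz bound
\[
|v(t,x)-v(t,y)|\le\sup_\tau|J(t,x;\tau)-J(t,y;\tau)|\le L(T+1)\,\E\sup_s\rho(X_s^{t,x},X_s^{t,y})\le C\rho(x,y).
\]
We will not use it.
\end{remark}

The variational inequality is understood as in \cite{BF}.

\begin{definition}[Exact Mild Solution]
A function $Z\in\cB_m([0,T]\times H)$ is a \emph{mild sub-solution} of \eqref{eq:vi} if $Z\le\Phi$ on $[0,T)\times H$, $Z(T)\le\Psi$, and
\begin{equation}\label{eq:sub}
Z(t)\le P_{t,s}Z(s)+\int_t^sP_{t,r}f(r)\dd r,\qquad0\le t\le s\le T.
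\end{equation}
An \emph{exact mild solution} is a mild sub-solution that dominates all the others. There is clearly at most one.
\end{definition}

Here and below, time integrals of functions on $H$ are taken pointwise in $x$.

\subsection{The Penalized Equation}
The next lemma constructs $u_\eps$ and evaluates it at stopping times.

\begin{lemma}[Existence and Optional Stopping]\label{lem:penalized}
Let Assumptions \ref{ass:coefficients} and \ref{ass:data} hold, and let $\eps>0$. There is exactly one $u_\eps\in\cB_m([0,T]\times H)$ such that
\begin{equation}\label{eq:penalized}
u_\eps(t)=P_{t,T}\Psi+\int_t^TP_{t,s}[f(s)-\Pi_\eps(s)]\dd s,\qquad\Pi_\eps:=\eps^{-1}(u_\eps-\Phi)^+ .
\end{equation}
It is continuous, and for all $(t,x)$ and $\tau\in\cT_{t,T}$,
\begin{equation}\label{eq:dynkin}
u_\eps(t,x)=\E\Big[\int_t^\tau(f-\Pi_\eps)(s,X_s)\dd s+u_\eps(\tau,X_\tau)\Big].
\end{equation}
\end{lemma}

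\begin{proof}
Let $\mathcal Mu$ be the right-hand side of \eqref{eq:penalized} with $u$ in place of $u_\eps$. By the Feller property, \eqref{eq:kappa} and dominated convergence, $\mathcal M$ maps $\cC_m([0,T]\times H)$ into itself. Put $\lambda:=2\kappa/\eps$ and use the equivalent norm $\|u\|_*:=\sup_te^{-\lambda(T-t)}\|u(t)\|_m$. Then
\[
\|\mathcal Mu(t)-\mathcal M\tilde u(t)\|_m\le\frac\kappa\eps\,\|u-\tilde u\|_*\int_t^Te^{\lambda(T-s)}\dd s\le\frac12\,e^{\lambda(T-t)}\|u-\tilde u\|_* .
\]
Thus $\mathcal M$ is a contraction and has a continuous fixed point. The same inequality, applied to two solutions in $\cB_m([0,T]\times H)$, gives uniqueness.

By \eqref{eq:penalized} and the Markov property, the continuous process $Y_s:=u_\eps(s,X_s)+\int_t^s(f-\Pi_\eps)(r,X_r)\dd r$ satisfies $Y_s=\E[Y_T\mid\mathcal F_s]$. Optional stopping gives \eqref{eq:dynkin}.
\end{proof}

We can now state the hypothesis of \cite{BF} on the obstacle.

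\begin{definition}[Admissible Obstacles]
The obstacle $\Phi$ is \emph{admissible} if $K:=\sup_{\eps>0}\|\Pi_\eps\|_m<\infty$.
\end{definition}

\section{Convergence and Verification}
In this section we draw the consequences of \eqref{eq:dynkin}. No smoothing is assumed.

\subsection{The Penalization Error}
We first bound the distance from $u_\eps$ to $v$ by the amount by which $u_\eps$ exceeds the obstacle, as in \cite{PS}.

\begin{proposition}[Two-Sided Estimate]\label{prop:two-sided}
Let Assumptions \ref{ass:coefficients} and \ref{ass:data} hold. Then $0\le u_\eps-v\le\kappa\eps\|\Pi_\eps\|_m\,w$ for every $\eps>0$.
\end{proposition}

\begin{proof}
Since $u_\eps(T)=\Psi$, subtracting $J$ from \eqref{eq:dynkin} gives
\begin{equation}\label{eq:gap}
u_\eps(t,x)-J(t,x;\tau)=\E\big[(u_\eps-\Phi)(\tau,X_\tau)\ind_{\{\tau<T\}}\big]-\E\int_t^\tau\Pi_\eps(s,X_s)\dd s .
\end{equation}
As $u_\eps-\Phi\le\eps\|\Pi_\eps\|_mw$ and $\Pi_\eps\ge0$, the right-hand side is at most $\kappa\eps\|\Pi_\eps\|_mw(x)$ for every $\tau$. This is the upper bound.

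Now take $\tau:=\inf\{s\in[t,T]:(u_\eps-\Phi)(s,X_s)\ge0\}\wedge T$. The integral in \eqref{eq:gap} vanishes, and the first term is nonnegative by continuity. Hence $u_\eps(t,x)\ge J(t,x;\tau)\ge v(t,x)$.
\end{proof}

For $z\in\cB_m([0,T]\times H)$ and $0<\delta\le T$, define the \emph{defect}
\[
\omega_z(\delta):=\sup_{0\le t\le T-\delta}\|z(t)-P_{t,t+\delta}\,z(t+\delta)\|_m .
\]
It is a seminorm in $z$, and $\omega_z(\delta)\le2\kappa\|z\|_m$ by \eqref{eq:kappa}. Taking $\tau\equiv t+\delta$ in \eqref{eq:dynkin} gives
\begin{equation}\label{eq:defect-eps}
\omega_{u_\eps}(\delta)\le\kappa\big(\|f\|_m+\|\Pi_\eps\|_m\big)\delta .
\end{equation}

\begin{corollary}[Continuity and Defect of the Value Function]\label{cor:defect}
Let Assumptions \ref{ass:coefficients} and \ref{ass:data} hold, let $\Phi$ be admissible, and put $N:=\kappa(\|f\|_m+K)$. Then $v\in\cC_m([0,T]\times H)$ and
\[
\|u_\eps-v\|_m\le N\eps,\qquad\omega_{u_\eps}(\delta)\le N\delta,\qquad\omega_v(\delta)\le N\delta .
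\]
\end{corollary}

\begin{proof}
The first bound follows from Proposition \ref{prop:two-sided}, and it makes $v$ a norm limit of continuous functions. The second follows from \eqref{eq:defect-eps}. Letting $\eps\to0$ in the second gives the third.
\end{proof}

\subsection{The Variational Inequality and the Optimal Strategy}
We now characterize $v$. This subsection is not needed for the regularity theorem.

\begin{theorem}[Verification]\label{thm:verification}
Let Assumptions \ref{ass:coefficients} and \ref{ass:data} hold, and let $\Phi$ be admissible. Then $v=\lim_{\eps\to0}u_\eps$ is the unique exact mild solution of \eqref{eq:vi}. Moreover $v(t,x)=J(t,x;\tau^*)$, where
\[
\tau^*:=\inf\{s\in[t,T]:v(s,X_s)=\Phi(s,X_s)\}\wedge T .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Sub-solution property.} The choice $\tau\equiv t$ shows that $v(t)\le\Phi(t)$ for $t<T$, and clearly $v(T)=\Psi$. To obtain \eqref{eq:sub}, take $\tau\equiv s$ in \eqref{eq:dynkin}, use $\Pi_\eps\ge0$, and let $\eps\to0$.

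\emph{Step 2: Maximality.} Let $Z$ be a mild sub-solution. By \eqref{eq:sub} and the Markov property, $Z(s,X_s)+\int_t^sf(r,X_r)\dd r$ is a submartingale. Given $\tau\in\cT_{t,T}$, let $\tau_n$ be $\tau$ rounded up to the grid $\{t+j(T-t)/n:0\le j\le n\}$. Optional stopping in discrete time and the upper bounds on $Z$ give $Z(t,x)\le J(t,x;\tau_n)$. On each path $\tau_n\to\tau$, and $\ind_{\{\tau_n<T\}}=\ind_{\{\tau<T\}}$ for large $n$. So $J(t,x;\tau_n)\to J(t,x;\tau)$ by dominated convergence, and $Z\le v$.

\emph{Step 3: Optimality.} Take $\tau=\tau^*$ in \eqref{eq:gap} and let $\eps\to0$. The first term on the right tends to $0$, because $\Phi=v$ at $(\tau^*,X_{\tau^*})$ when $\tau^*<T$. For $s<\tau^*$ we have $v(s,X_s)<\Phi(s,X_s)$, so $\Pi_\eps(s,X_s)=0$ once $\eps$ is small enough, depending on $s$ and the path. Since $0\le\Pi_\eps\le Kw$, the second term tends to $0$ by dominated convergence. Hence $v(t,x)=J(t,x;\tau^*)$.
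\end{proof}

\section{Regularity of Solutions}\label{sec:regularity}
In this section we show that every continuous function with a small defect is differentiable in space, and we apply this to $v$.

\subsection{Semigroup Regularization}
The smoothing hypothesis is that of \cite{BF}. All derivatives are Fr\'echet derivatives.

\begin{assumption}[Smoothing]\label{ass:smoothing}
There are $c>0$ and $\gamma\in(0,1)$ such that, for $0\le t<s\le T$ and $\varphi\in\cB_m(H)$, the function $P_{t,s}\varphi$ is of class $\cC^2$ on $H$ and
\[
|\nabla P_{t,s}\varphi(x)|\le c\,(s-t)^{-\gamma}\|\varphi\|_mw(x),\qquad
\|\nabla^2P_{t,s}\varphi(x)\|_{\mathcal L(H)}\le c\,(s-t)^{-2\gamma}\|\varphi\|_mw(x).
\]
\end{assumption}

For $\beta\in[0,1]$ and $R>0$, let $\cC^{1,\beta}(B_R)$ be the Banach space of $\cC^1$ functions $g$ on $B_R$ with
\[
\|g\|_{\beta,R}:=\sup_{B_R}|g|+\sup_{B_R}|\nabla g|+\sup_{x\ne y\in B_R}\frac{|\nabla g(x)-\nabla g(y)|}{|x-y|^\beta}<\infty .
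\]
We set $\theta:=\gamma(1+\beta)$. The symbol $C_R$ denotes constants of the form $C(1+R^m)$, where $C$ depends only on $T,\kappa,c,\gamma,\beta$ and may change from line to line.

\begin{lemma}[H\"older Bound for the Semigroup]\label{lem:holder}
Let Assumptions \ref{ass:coefficients} and \ref{ass:smoothing} hold. Then $\|P_{t,s}\varphi\|_{\beta,R}\le C_R(s-t)^{-\theta}\|\varphi\|_m$ for $t<s$ and $\varphi\in\cB_m(H)$.
\end{lemma}

\begin{proof}
Let $\delta:=s-t$, $\|\varphi\|_m=1$ and $g:=P_{t,s}\varphi$. For $x,y\in B_R$, Assumption \ref{ass:smoothing} and the mean value inequality give
\[
|\nabla g(x)-\nabla g(y)|\le C_R\,\delta^{-\gamma}\min\{1,\delta^{-\gamma}|x-y|\}\le C_R\,\delta^{-\theta}|x-y|^\beta .
\]
Also $|g|+|\nabla g|\le C_R(1+\delta^{-\gamma})\le C_R\,\delta^{-\theta}$ on $B_R$, since $\delta\le T$.
\end{proof}

The next lemma is the main step. It does not involve the stopping problem.

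\begin{lemma}[Dyadic Telescoping]\label{lem:dyadic}
Let Assumptions \ref{ass:coefficients} and \ref{ass:smoothing} hold. Let $z\in\cC_m([0,T]\times H)$, $t<T$ and $\delta_k:=2^{-k}(T-t)$. If the series below converges, then $z(t)\in\cC^{1,\beta}(B_R)$ and
\begin{equation}\label{eq:dyadic}
\|z(t)\|_{\beta,R}\le C_R\Big((T-t)^{-\theta}\|z(T)\|_m+\sum_{k\ge1}\delta_k^{-\theta}\,\omega_z(\delta_k)\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$ put $t_k:=t+\delta_k$ and $z_k:=P_{t,t_k}z(t_k)$. Then
\[
z_0=P_{t,T}\,z(T),\qquad z_k-z_{k-1}=P_{t,t_k}\big[z(t_k)-P_{t_k,t_{k-1}}z(t_{k-1})\big]\quad(k\ge1).
\]
Both $t_k-t$ and $t_{k-1}-t_k$ equal $\delta_k$, so Lemma \ref{lem:holder} gives
\begin{equation}\label{eq:blocks}
\|z_0\|_{\beta,R}\le C_R(T-t)^{-\theta}\|z(T)\|_m,\qquad\|z_k-z_{k-1}\|_{\beta,R}\le C_R\,\delta_k^{-\theta}\,\omega_z(\delta_k).
\end{equation}
Hence $(z_k)$ converges in the Banach space $\cC^{1,\beta}(B_R)$, and its limit obeys the bound \eqref{eq:dyadic}. The limit is $z(t)$, because $z_k(x)=\E[z(t_k,X^{t,x}_{t_k})]\to z(t,x)$ by continuity and dominated convergence.
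\end{proof}

\subsection{Regularity of the Value Function}
It remains to sum geometric series.

\begin{theorem}[$\cC^{1,\beta}_{\mathrm{loc}}$ Regularity and Smooth Fit]\label{thm:main}
Let Assumptions \ref{ass:coefficients}, \ref{ass:data} and \ref{ass:smoothing} hold, let $\Phi$ be admissible, and let $N$ be as in Corollary \ref{cor:defect}. Let $\beta\in[0,1)$ satisfy $\theta=\gamma(1+\beta)<1$. For all $t\in[0,T)$, $R>0$ and $\eps>0$, the following hold.
\begin{enumerate}
\item \emph{Regularity.} The functions $v(t)$ and $u_\eps(t)$ belong to $\cC^{1,\beta}(B_R)$, with norms at most
\[
C_R\big((T-t)^{-\theta}\|\Psi\|_m+N(T-t)^{1-\theta}\big).
\]
In particular, $v(t)$ is Fr\'echet differentiable on $H$ and its gradient is $\beta$-H\"older on bounded sets.
\item \emph{Convergence of the Gradients.} We have $\|u_\eps(t)-v(t)\|_{\beta,R}\le C_RN\eps^{1-\theta}$. In particular, $\nabla u_\eps(t,x)\to\nabla v(t,x)$ strongly in $H$ as $\eps\to0$, for every $x$.
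\item \emph{Smooth Fit.} If $v(t,x)=\Phi(t,x)$ and $\Phi(t)$ is differentiable at $x$, then $\nabla v(t,x)=\nabla\Phi(t,x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the claims in order.
\begin{enumerate}
\item Apply Lemma \ref{lem:dyadic} to $z=v$ and to $z=u_\eps$. By Corollary \ref{cor:defect}, the series is at most
\[
N\sum_{k\ge1}\delta_k^{1-\theta}=\frac{N(T-t)^{1-\theta}}{2^{1-\theta}-1}.
\]
\item Apply Lemma \ref{lem:dyadic} to $z=u_\eps-v$. Here $z(T)=0$, and $\omega_z(\delta)\le2\kappa N\min\{\delta,\eps\}$ by Corollary \ref{cor:defect}. The claim follows from
\[
\sum_{\delta_k\le\eps}\delta_k^{1-\theta}+\eps\sum_{\delta_k>\eps}\delta_k^{-\theta}\le\Big(\frac1{1-2^{\theta-1}}+\frac1{1-2^{-\theta}}\Big)\eps^{1-\theta}.
\]
\item The nonnegative function $\Phi(t)-v(t)$ vanishes at $x$ and is differentiable there, so its gradient at $x$ is zero.\qedhere
\end{enumerate}
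\end{proof}

\begin{remark}[The Endpoint Exponent]\label{rem:endpoint}
If $\gamma>1/2$, the regularity of $v(t)$ persists for $\beta=1/\gamma-1$, as for the linear equations in \cite{LR}. Indeed, take $z=v$ and $x,y\in B_R$. By \eqref{eq:blocks} with exponents $0$ and $1$, the increment of $\nabla(z_k-z_{k-1})$ between $x$ and $y$ is at most $C_RN\min\{\delta_k^{1-\gamma},\,\delta_k^{1-2\gamma}|x-y|\}$. Use the first bound when $\delta_k\le|x-y|^{1/\gamma}$ and the second otherwise. The sum over $k$ is then at most $C_RN|x-y|^{1/\gamma-1}$, while $\nabla z_0$ is Lipschitz on $B_R$.
\end{remark}

\section{Sufficient Conditions on the Obstacle}\label{sec:obstacles}
Lemma \ref{lem:dyadic} only needs a defect of order $\delta^\alpha$ with $\alpha>\theta$. We derive such a bound from a condition on $\Phi$ that does not mention $u_\eps$. The discounting argument adapts those of \cite[Section 4]{PS} and \cite[Section 6]{BF}.

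\begin{theorem}[One-Sided Condition]\label{thm:one-sided}
Let Assumptions \ref{ass:coefficients} and \ref{ass:data} hold. Suppose that, for some $\Lambda\ge0$ and $\alpha\in(0,1]$,
\begin{equation}\label{eq:one-sided}
P_{t,s}\Phi(s)\le\Phi(t)+\Lambda(s-t)^\alpha w,\qquad0\le t\le s\le T .
\end{equation}
\begin{enumerate}
\item We have $\|\Pi_\eps\|_m\le\Lambda\eps^{\alpha-1}+\kappa\|f\|_m$. In particular, $\Phi$ is admissible if $\alpha=1$.
\item If Assumption \ref{ass:smoothing} holds, $\beta\in[0,1)$ and $\gamma(1+\beta)<\alpha$, then $v(t)\in\cC^{1,\beta}(B_R)$ for all $t<T$ and $R>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\textit{i}) Fix $(t,x)$ and put $\ell:=T-t$,
\[
y(r):=P_{t,t+r}[u_\eps(t+r)](x)-\Phi(t,x),\qquad h(r):=(\Lambda r^\alpha+\eps\kappa\|f\|_m)\,w(x).
\]
By \eqref{eq:dynkin}, $y$ is absolutely continuous on $[0,\ell]$, with $y'(r)=P_{t,t+r}[(\Pi_\eps-f)(t+r)](x)$. From $\eps\Pi_\eps\ge u_\eps-\Phi$, $\Psi\le\Phi(T)$ and \eqref{eq:one-sided} we get $\eps y'\ge y-h$ and $y(\ell)\le h(\ell)$. Integrate $(e^{-r/\eps}y)'$ and use that $h$ is nondecreasing and concave:
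\[
(u_\eps-\Phi)(t,x)=y(0)\le e^{-\ell/\eps}h(\ell)+\int_0^\ell\frac{e^{-r/\eps}}\eps h(r)\dd r\le\int_0^\infty\frac{e^{-r/\eps}}\eps h(r)\dd r\le h(\eps).
\]

(\textit{ii}) By (\textit{i}) and Proposition \ref{prop:two-sided}, $\|u_\eps-v\|_m=O(\eps^\alpha)$ for $\eps\le T$, so $v\in\cC_m([0,T]\times H)$. Choosing $\eps=\delta$ in \eqref{eq:defect-eps}, we obtain $\omega_v(\delta)\le\omega_{u_\delta}(\delta)+2\kappa\|u_\delta-v\|_m=O(\delta^\alpha)$. Lemma \ref{lem:dyadic} applies.
\end{proof}

\section{Application: The Stochastic Heat Equation}\label{sec:heat}
We illustrate these extensions on the example of \cite[Section 7]{BF}. Let $H=\Xi=L^2(0,\pi)$, and let $A$ be the Dirichlet Laplacian, with orthonormal eigenvectors $Ae_k=-k^2e_k$. Take $b=0$ and $\sigma e_k=k^{-a}e_k$, where $1/2<a<1$.

The variable $X^{t,x}_{t+\delta}$ is Gaussian with mean $e^{\delta A}x$. If $Q_\delta$ is its covariance and $\Gamma_\delta:=Q_\delta^{-1/2}e^{\delta A}$, then
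\[
\|\Gamma_\delta\|^2=\sup_{k\ge1}\frac{2k^{2+2a}}{e^{2\delta k^2}-1}\le C\delta^{-1-a}.
\]
The Cameron--Martin formula reads $P_{t,t+\delta}\varphi(x+h)=\E[\varphi(X^{t,x}_{t+\delta})\,e^{\xi_h-|\Gamma_\delta h|^2/2}]$, where $\xi_h$ is linear in $h$ and centered Gaussian with variance $|\Gamma_\delta h|^2$. The exponential is a smooth $L^2$-valued function of $h$, and its first two derivatives at $0$ have norms at most $\|\Gamma_\delta\|$ and $\sqrt2\|\Gamma_\delta\|^2$. By the Cauchy--Schwarz inequality, Assumption \ref{ass:smoothing} holds with $\gamma=(1+a)/2$. For admissible obstacles, Remark \ref{rem:endpoint} gives the H\"older exponent $(1-a)/(1+a)$.

Now let $m=2$ and $\Phi(x):=|\langle x,e_1\rangle|^p$ with $1+a<p<2$. The first coordinate of $X^{t,x}_{t+\delta}$ has mean $e^{-\delta}\langle x,e_1\rangle$ and variance $(1-e^{-2\delta})/2\le\delta$. Two applications of Jensen's inequality give
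\[
e^{-p\delta}\,\Phi\le P_{t,t+\delta}\Phi\le\Phi+\delta^{p/2}.
\]
By the upper bound and Theorem \ref{thm:one-sided}, $v(t)\in\cC^{1,\beta}_{\mathrm{loc}}(H)$ for $t<T$ and $0\le\beta<p/(1+a)-1$, for all $f,\Psi$ satisfying Assumption \ref{ass:data}.

This obstacle need not be admissible. For $f=p\Phi$ and $\Psi=\Phi$, the lower bound shows that $\Phi$ is a mild sub-solution. Admissibility would give $v=\Phi$ by Theorem \ref{thm:verification}, and then $\omega_\Phi(\delta)=O(\delta)$ by Corollary \ref{cor:defect}. But $P_{t,t+\delta}\Phi(0)-\Phi(0)$ is of exact order $\delta^{p/2}$.

\end{document}
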